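\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newenvironment{stmt}[2]%
  {\par\medskip\noindent{\scshape #1~#2.}\ \itshape\ignorespaces}%
  {\par\medskip}
\newenvironment{note}[1][Remark]%
  {\par\smallskip\noindent\textit{#1.}\ \ignorespaces}%
  {\par\smallskip}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}{{\uparrow}}

\title{The least number of order-preserving mappings of a finite ordered set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponential growth rate of the least possible order $\mu(n)$ of
the semigroup of order-preserving mappings of an $n$-element partially ordered
set. Duffus, R\"odl, Sands and Woodrow showed in 1992 that
$\mu(n)\ge2^{2n/3}$, while fences and crowns have about $(1+\sqrt2)^n$ such
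mappings. We prove that $\mu(n)\ge2^n$ for every $n\ge3$. By applying a threshold
argument to the levels of a suitably constructed ordered set we also show that
$\mu(n)\le2^{n+O(n\log\log n/\log n)}$. Hence $\mu(n)^{1/n}\to2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a partially ordered set, or briefly an \emph{ordered set}, with $n$
elements. A mapping $\alpha$ from $P$ to an ordered set is
\emph{order-preserving} if $x\alpha\le y\alpha$ whenever $x\le y$. The
order-preserving mappings of $P$ into itself form a semigroup $\OO(P)$. Our
subject is how small this semigroup can be, that is, the behaviour of
\[
\mu(n)=\min\{|\OO(P)|:|P|=n\}.
\]
We write $X_h$ for the chain $1<2<\dots<h$. The \emph{height} of $P$ is the
number of elements in a longest chain of $P$.

Rival and Rutkowski \cite{RR} studied the order of $\OO(P)$ in connection with
fixed points, and the extremal problem was taken up by Duffus, R\"odl, Sands and
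Woodrow \cite{DRSW}; see also the book \cite{Sch}. For $n\ge3$ they proved the
lower bound $2^{n(h-1)/h}$ for ordered sets of height $h$, and the bound $2^n$
for height two, so that $\mu(n)\ge2^{2n/3}$. In the other direction, fences and
crowns have $(1+\sqrt2)^{n+o(n)}$ order-preserving mappings \cite{CV,DRSW,Far}.
We know of no later improvement to either base; recent work on $\OO(P)$, such as
\cite{Gra}, concerns its structure under the pointwise order. The growth rate of
$\mu(n)$ was thus left between $1.587\ldots$ and $2.414\ldots$. We settle the
problem of finding it by proving that
\[
2^n\le\mu(n)\le2^{\,n+O(n\log\log n/\log n)}\qquad(n\ge3).
\]
The bound $2^n$ therefore holds at every height and its base is best possible.
In particular, large fences and crowns have exponentially more mappings than the
minimum.

The case of the chain is treated by Higgins \cite{Hig}.
Following Howie \cite{How}, he records an order-preserving mapping between
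chains as the count of a ballot. He factorizes his enumerations at fixed points,
and observes that reversing a count exchanges decreasing and increasing
mappings. We work with whole levels of $P$ in place of single
points. We prescribe a non-decreasing sequence of thresholds (such sequences are
counted by ballots), and the
members of each level move independently between two consecutive thresholds.
For the upper bound we construct ordered sets in which such mappings account for
all of $\OO(P)$, up to a factor $2^{o(n)}$. For the lower bound we count the
mappings that, apart from adjustments at the two ends, lower each level by at
most one step, and dually those that raise it. We show that the \emph{product}
of the two estimates is at least $4^n$.

Four known facts will be needed. Logarithms are natural, and $C(n,r)$ denotes a
binomial coefficient.

\begin{stmt}{Result}{1.1 \textup{(\cite[Section~2]{Hig})}}
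There are $C(r+h-1,r)$ order-preserving mappings from $X_r$ to $X_h$.
\end{stmt}

Indeed, such a mapping $\alpha$ corresponds to the count of $r$ votes for $A$
and $h-1$ votes for $B$ in which exactly $i\alpha-1$ votes for $B$ precede the
$i$th vote for $A$.

\begin{stmt}{Result}{1.2 \textup{(\cite{DRSW})}}
If $P$ has height two and $n\ge3$ elements, then $|\OO(P)|\ge2^n$.
\end{stmt}

\begin{stmt}{Result}{1.3}
Let $w$ be a positive function on the subsets of a finite set $V$, and let
$0<\theta<1$. Form a random set $Z$ by including each member of $V$
independently with probability $\theta$. Then
\[
\log\sum_{Y\subseteq V}w(Y)\ge|V|H(\theta)+\E(\log w(Z)),
\]
where $H(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$.
\end{stmt}

If $\pi$ is the distribution of $Z$, then the sum equals $\E(w(Z)/\pi(Z))$, and
the assertion is Jensen's inequality for the logarithm.

\begin{stmt}{Result}{1.4 \textup{(Hoeffding \cite{Hoe})}}
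The average of $D$ independent random variables, each with mean zero and values
in $[-1,1]$, has modulus at least $\delta>0$ with probability at most
$2\exp(-\delta^2D/2)$.
\end{stmt}

The lower bound is proved in Section~2 and the upper bound in Section~3. The two
proofs are independent of each other.

\begin{note}[Notation]
We put $\up c=\{x\in P:x\ge c\}$ and $[a,b]=\{x\in P:a\le x\le b\}$. Reversing
the order of $P$ gives its \emph{dual}, which has the same semigroup of
order-preserving mappings.

Suppose that $P$ has height $h$. For $1\le i\le h$, the \emph{level} $L_i$
consists of those $x$ for which a longest chain with least element $x$ has
$h+1-i$ elements. Thus $L_h$ is the set of maximal elements. Let $Q_i$ be the
set of elements that occur in the $i$th place of some chain
$c_1<c_2<\dots<c_h$. Passing to the dual exchanges $Q_i$ and $Q_{h+1-i}$,
although in general it changes the partition into levels.
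\end{note}

\begin{stmt}{Proposition}{1.5}
\begin{enumerate}
\item[(i)] If $x\in L_i$, $y\in L_j$ and $x<y$, then $i<j$.
\item[(ii)] $Q_i\subseteq L_i$ for all $i$, and $Q_1=L_1$.
\item[(iii)] If $x\in Q_i$, $y\in L_{i+1}$ and $x<y$, then $y\in Q_{i+1}$.
\end{enumerate}
\end{stmt}

\begin{proof}
For (i), adjoin $x$ to a longest chain beginning at $y$. If $x\in Q_i$ then a
chain of $h+1-i$ elements begins at $x$, and a longer one would yield a chain of
more than $h$ elements in $P$. Hence $x\in L_i$. The inclusion
$L_1\subseteq Q_1$ is immediate from the definitions. For (iii), follow a chain
of $i$ elements ending at $x$ by a chain of $h-i$ elements beginning at $y$.
\end{proof}

\section{The semigroup of an arbitrary ordered set}

Until Theorem~2.10 we assume that $P$ has $n$ elements and height $h\ge3$. Given
a chain $c_1<\dots<c_h$, we may send $L_1$ to $c_1$ and, for $i\ge2$, send each
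member of $L_i$ to either $c_{i-1}$ or $c_i$. This device, which underlies the
bound $2^{n(h-1)/h}$ of \cite{DRSW}, produces $2^{n-|L_1|}$ mappings. We shall
make up the shortfall at the two ends of $P$.

Let $p$ be the probability that a uniformly random mapping from
$Q_{h-1}\cup Q_h$ to $X_2$ is order-preserving, and let $p^*$ be the same
probability for $Q_1\cup Q_2$. Let $u$ be the greatest number of elements lying
strictly above a member of $Q_{h-1}$, and $u^*$ the greatest number lying
strictly below a member of $Q_2$. Duality exchanges $p$ with $p^*$ and $u$ with
$u^*$. Our aim is the inequality $|\OO(P)|\ge2^np^*/p$, which can then be
multiplied by its dual.

Take $2\le j\le h-1$ and $c\in Q_j$, and write $U=L_{j+1}\cup\dots\cup L_h$. For
an order-preserving mapping $\beta\colon U\to\up c$, call $x\in L_j$ \emph{free}
if there is an element $x'>c$ such that $x'\le y\beta$ for all $y>x$. Let
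$F(\beta)$ be the number of free elements, and put
\begin{equation}\tag{2.1}
S(c)=2^{-|U|}\sum_\beta(3/2)^{F(\beta)},
\end{equation}
where the sum is over all order-preserving $\beta\colon U\to\up c$.

\begin{stmt}{Lemma}{2.2}
$|\OO(P)|\ge2^np^*S(c)$.
\end{stmt}

\begin{proof}
Fix a chain $c_1<\dots<c_j=c$, a mapping $\beta$, and an element $x'$ as above
for each free $x$. Extend $\beta$ to a mapping $\alpha$ on $P$ by choosing the
remaining images independently and uniformly as follows:
\[
x\alpha\in
\begin{cases}
\{c_1,c_2\}&\text{if }x\in L_1,\\
\{c_{i-1},c_i\}&\text{if }x\in L_i,\ 2\le i\le j,\text{ and $x$ is not free},\\
\{c_{j-1},c_j,x'\}&\text{if $x$ is free}.
\end{cases}
\]
There are $2^{n-|U|}(3/2)^{F(\beta)}$ equally likely outcomes. It suffices to
show that $\alpha$ preserves order with probability at least $p^*$, for we may
then sum over $\beta$.

Let $x<y$ with $x\in L_i$, where $i\le j$. If $y\in U$, then either
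$x\alpha\le c\le y\alpha$ or $x\alpha=x'\le y\alpha$. If $y\notin U$ and
$i\ge2$, then $i<j$ and $x\alpha\le c_i\le y\alpha$. If $y\notin U\cup L_2$ and
$i=1$, then $x\alpha\le c_2\le y\alpha$. By Proposition~1.5, the only relations
that remain have $x\in Q_1$ and $y\in Q_2$. Such a relation is violated exactly
when $x\alpha=c_2$ and $y\alpha=c_1$.

If every member of $Q_2$ were sent to $c_1$ with probability $\frac12$, the
probability of no violation would be $p^*$. The true probabilities are $\frac12$
or $\frac13$, and shrinking the set of members of $Q_2$ sent to $c_1$ cannot
create a violation. The required probability is therefore at least $p^*$.
\end{proof}

It remains to find $c$ with $pS(c)\ge1$. We first suppose that some longest
chain forks at its last step.

\begin{stmt}{Lemma}{2.3}
If $u\ge2$, then $pS(c)\ge1$ for some $c\in Q_{h-1}$.
\end{stmt}

\begin{proof}
Choose $c\in Q_{h-1}$ with $|\up c|=u+1$. Here $U=L_h$ is an antichain, so every
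mapping $U\to\up c$ preserves order. If $u\ge3$ then $S(c)\ge2^{|L_h|}$. Also
$p\ge2^{-|Q_h|}$, since any mapping $Q_{h-1}\cup Q_h\to X_2$ that sends $Q_h$ to
$2$ preserves order. This disposes of the case $u\ge3$.

Now let $u=2$, say $\up c=\{c,a,b\}$, and write $v=|Q_h|$ and $q=|Q_{h-1}|$. For
$x\in Q_{h-1}$, the set $N(x)=\{y:y>x\}$ consists of one or two members of
$Q_h$. For $Y\subseteq Q_h$, let $e(Y)$ be the number of $x\in Q_{h-1}$ with
$N(x)\subseteq Y$. Conditioning on the set $Y$ of members of $Q_h$ that are sent
to $2$ gives
\begin{equation}\tag{2.4}
p=2^{-v}\sum_{Y\subseteq Q_h}2^{e(Y)-q}.
\end{equation}

In estimating $S(c)$ we count only the free elements of $Q_{h-1}$. Each member
of $L_h\setminus Q_h$ then contributes a factor $\frac32$ to (2.1), which we
discard. Consider the mappings that send $Q_h\setminus Y$ to $c$ and $Y$ into
$\{a,b\}$, and record the image of $y\in Y$ by a sign $\tau_y=\pm1$. An element
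$x$ with $N(x)=\{y\}\subseteq Y$ is free and contributes the factor
$\frac32\ge\frac54$. An element $x$ with $N(x)=\{y,z\}\subseteq Y$ is free when
$\tau_y=\tau_z$, and so contributes $(5+\tau_y\tau_z)/4$.

As in the proof of Griffiths' first inequality \cite{Gri}, expand the product of
these factors and sum over the signs. Every monomial has a non-negative
coefficient and a non-negative sum. Keeping only the constant term, we obtain
\begin{equation}\tag{2.5}
S(c)\ge2^{-v}\sum_{Y\subseteq Q_h}2^{|Y|}(5/4)^{e(Y)}.
\end{equation}

The random set of Result~1.3 satisfies $\E(e(Z))\ge\theta^2q$. Apply that result
to (2.4) with $\theta=\frac9{10}$, and to (2.5) with $\theta=\frac79$. Adding,
\[
\log\bigl(4^vpS(c)\bigr)\ge
v\Bigl(H(\tfrac9{10})+H(\tfrac79)+\tfrac79\log2\Bigr)
+q\Bigl(\tfrac{49}{81}\log\tfrac54-\tfrac{19}{100}\log2\Bigr).
\]
The coefficient of $v$ exceeds $0.325+0.529+0.539=1.393>\log4$, and the
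coefficient of $q$ exceeds $0.134-0.132>0$. Hence $pS(c)\ge1$.
\end{proof}

When $u=1$ we have to look one level further down. A \emph{star} with $k\ge0$
\emph{leaves} is an antichain of $k$ elements with a greatest element, the
\emph{centre}, adjoined. By first choosing the image of the centre, we see that
this star has $\sum_{z\in R}|\{y\in R:y\le z\}|^k$ order-preserving mappings
into an ordered set $R$.

Let $\Diamond$ denote the four-element lattice $X_2\times X_2$. Let $T_r$ be
obtained by adjoining a least element to the disjoint union of $r$ two-element
chains. For $R=X_2$, $\Diamond$ and $T_r$ the above sum equals, respectively,
\begin{equation}\tag{2.6}
1+2^k,\qquad(1+2^k)^2,\qquad1+r(2^k+3^k).
\end{equation}
We say that $R$ \emph{occurs in} $\up c$ if there is an injective
order-preserving mapping $R\to\up c$.

\begin{stmt}{Lemma}{2.7}
If $u=1$ and $h\ge4$, then $pS(c)\ge1$ for some $c\in Q_{h-2}$.
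\end{stmt}

\begin{proof}
Since $u=1$, the ordered set $Q_{h-1}\cup L_h$ is a disjoint union of stars, one
centred at each member of $L_h$. In this proof products run over these stars,
and $k$ denotes the number of leaves of the star concerned. The stars with $k=0$
are the members of $L_h\setminus Q_h$, and so by (2.6)
\[
p=\prod\frac{1+2^k}{2^{k+1}}.
\]
We now have $U=L_{h-1}\cup L_h$. Write $\ell=|L_{h-1}|$ and, for
$c\in Q_{h-2}$, let $M$ be the number of order-preserving mappings $U\to\up c$.
As $S(c)\ge2^{-|U|}M$, a sufficient condition for $pS(c)\ge1$ is
\begin{equation}\tag{2.8}
M\ge2^\ell\prod\psi(k),\qquad\text{where }\psi(k)=\frac{2^{k+2}}{1+2^k}.
\end{equation}
We have two ways of producing such mappings. We may send $L_h$ to a single
element $z>c$ and map $L_{h-1}$ arbitrarily into $[c,z]$. Alternatively, we may
send $L_{h-1}\setminus Q_{h-1}$ to $c$ and map the stars into $\up c$
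independently of one another.

\smallskip
\emph{Case 1: some $c\in Q_{h-2}$ lies below two leaves of the same star.} Then
$\Diamond$ occurs in $\up c$, and the two constructions give $M\ge4^\ell$ and
$M\ge\prod(1+2^k)^2$. Their geometric mean is $2^\ell\prod(1+2^k)$. Since
$(1+2^k)^2\ge2^{k+2}$, we have (2.8).

\smallskip
\emph{Case 2: some $c\in Q_{h-2}$ lies below leaves of three different stars.}
Then $T_3$ occurs in $\up c$, so that $M\ge3^\ell$ and $M\ge\prod\phi(k)$, where
$\phi(k)=1+3(2^k+3^k)$. As $3^7>2^{11}$,
\[
M=M^{7/11}M^{4/11}\ge2^\ell\prod\phi(k)^{4/11}.
\]
For (2.8) we need $\phi(k)^{4/11}\ge\psi(k)$. For $k=0$ this says that
$7^4\ge2^{11}$, and for $k=1$ it reduces to $3^{11}\ge2^{17}$; both are true.
For larger $k$ even the exponent $\frac13$ suffices, because
$\phi(2)=40>(16/5)^3$, while $\phi(k)\ge106>4^3>\psi(k)^3$ for $k\ge3$.

\smallskip
\emph{Case 3: neither of the above holds.} Each member of $Q_{h-2}$ now lies
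below at most two leaves, and if there are two they belong to different stars.
Take any chain $c<c'<c''$ with $c\in Q_{h-2}$. Consider the mappings
$\beta\colon U\to\{c,c',c''\}$ that send $L_h$ into $\{c',c''\}$, send
$L_{h-1}\setminus Q_{h-1}$ into $\{c,c'\}$, and preserve order on each star. All
of them preserve order on $U$, and their number is
\[
2^{|U|}\prod\frac{2^k+3^k}{2^{k+1}}.
\]
Choose one uniformly at random. Its restrictions to the stars are independent,
and a given leaf of a star with $k$ leaves has image other than $c$ with
probability
\[
\frac{2^{k-1}+2\cdot3^{k-1}}{2^k+3^k}\ge\frac35 .
\]
By Proposition~1.5(iii), every element strictly above $x\in Q_{h-2}$ is a leaf
or a member of $L_h$. Hence $x$ is free, with $x'=c'$, provided that no leaf
above $x$ is sent to $c$. This has probability at least $9/25$.

Let $s$ be the number of stars with exactly one leaf. Every leaf lies above a
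member of $Q_{h-2}$, so $|Q_{h-2}|\ge s/2$ and $\E(F(\beta))\ge9s/50$. By
Jensen's inequality,
\[
pS(c)\ge(3/2)^{9s/50}\prod\frac{(1+2^k)(2^k+3^k)}{4^{k+1}}.
\]
For $k=0,1,2,3$ the factors of the product are $1$, $\frac{15}{16}$,
$\frac{65}{64}$ and $\frac{315}{256}$. For $k\ge4$ they exceed $1$, since
$6^k>4^{k+1}$. The product is thus at least $(15/16)^s$. Finally
$\frac9{50}\log\frac32>0.072>\frac1{15}>\log\frac{16}{15}$, whence $pS(c)\ge1$.
\end{proof}

Lemma~2.2 requires $j\ge2$, so the preceding argument is unavailable at height
three. There we can count directly.

\begin{stmt}{Lemma}{2.9}
If $h=3$ and $\min(u,u^*)=1$, then $|\OO(P)|\ge2^n$.
\end{stmt}

\begin{proof}
Passing to the dual if necessary, we assume that $u=1$. If $u^*=1$ as well, we
may further assume that $P$ has at least as many maximal as minimal elements.
Let $C$ be the set of maximal elements, let $B=Q_2$ be the set of elements that
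are neither maximal nor minimal, and let $A$ be the rest of $P$. These sets are
antichains, and $|C|\ge|A|$ if $u^*=1$.

The set $B\cup C$ is a disjoint union of stars centred in $C$. We use products
over these stars as before, so that $2^n=2^{|A|}\prod2^{k+1}$. If $u^*\ge2$, we
fix $b\in B$, distinct elements $a,a'<b$, and an element $b'>b$.

\smallskip
\emph{Case 1: some $w\in A$ lies below two members of $B$.} Then $\Diamond$ or
$T_2$ occurs in $\up w$. Sending $A$ to $w$ and using (2.6), we find that
\[
|\OO(P)|\ge\prod g(k),\qquad\text{where }
g(k)=\min\{(1+2^k)^2,\ 1+2(2^k+3^k)\}.
\]
We have $g(0)=4$, $g(1)=9$, $g(2)=25$, and $g(k)\ge2^{k+3}$ for $k\ge3$.
Consequently
\[
g(k)\ge2^{k+2}\quad\text{and}\quad(1+2^k)^2g(k)\ge8^{k+1}
\qquad\text{for all }k\ge0.
\]
If $u^*=1$, the first inequality gives $|\OO(P)|\ge2^{|B|+2|C|}\ge2^n$. If
$u^*\ge2$, we may also map $A$ into $\{a,a',b\}$ and the stars into $\{b,b'\}$,
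which shows that $|\OO(P)|\ge3^{|A|}\prod(1+2^k)$. The second inequality then
gives
\[
|\OO(P)|^3\ge9^{|A|}\prod(1+2^k)^2g(k)\ge8^n.
\]

\smallskip
\emph{Case 2: each member of $A$ lies below at most one member of $B$.} Now
$A\cup B$ is also a disjoint union of stars. If $u^*\ge2$, map $C$ arbitrarily
into $\{b,b'\}$ and map the stars of $A\cup B$ into $\{a,a',b\}$. A star with
$k$ leaves has $2+3^k\ge2^{k+1}$ order-preserving mappings into this set, and so
we obtain at least $2^n$ members of $\OO(P)$.

If $u^*=1$, map $P$ into a chain $c_1<c_2<c_3$, sending $A$ into $\{c_1,c_2\}$
and $C$ into $\{c_2,c_3\}$. All relations between $A$ and $C$ are then
preserved. Enlarge each star of $B\cup C$ by the $k$ elements beneath its $k$
leaves. The resulting sets are disjoint, and every relation involving a member
of $B$ lies within one of them. Such a set has $2k+1$ elements. It has $3^k$
admissible mappings that send its centre to $c_2$, and $5^k$ that send its
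centre to $c_3$, and $3^k+5^k\ge2^{2k+1}$ by convexity. Each remaining member of
$A$ has two possible images, and again there are at least $2^n$ mappings.
\end{proof}

\begin{stmt}{Theorem}{2.10}
Every ordered set $P$ with $n\ge3$ elements satisfies $|\OO(P)|\ge2^n$.
\end{stmt}

\begin{proof}
An antichain has $n^n$ order-preserving mappings, and height two is covered by
Result~1.2. By Lemma~2.9 we may therefore assume either that $h\ge4$, or that
$h=3$ and $u,u^*\ge2$. Lemmas~2.2, 2.3 and~2.7, applied to $P$ and to its dual,
then give
\[
|\OO(P)|\ge2^np^*/p\qquad\text{and}\qquad|\OO(P)|\ge2^np/p^*.
\]
The theorem follows on multiplying these inequalities.
\end{proof}

\begin{note}
The restriction on $n$ is needed, since $|\OO(X_1)|=1$ and $|\OO(X_2)|=3$. Long
chains are far from extremal: by Result~1.1,
$|\OO(X_n)|=C(2n-1,n)=4^{n-o(n)}$.
\end{note}

\section{The semigroup of an ordered set whose intervals are chains}

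The additional mappings found in Section~2 had three sources: forks available to
the maximal or minimal elements, intervals that are not chains, and sparseness
of the relations between adjacent levels. We now construct ordered sets in which
all three have a negligible effect. The first two are controlled by the
following observation.

\begin{stmt}{Lemma}{3.1}
Let $P$ have $n$ elements and height $h$, and suppose that every interval of $P$
is a chain. Let $P_0$ consist of the elements that are neither maximal nor
minimal, and let $N$ be the number of order-preserving mappings $P_0\to X_h$.
Then $|\OO(P)|\le n^{\,n-|P_0|}N$.
\end{stmt}

\begin{proof}
Define $\lambda\colon P\to X_h$ by $x\lambda=i$ for $x\in L_i$. By
Proposition~1.5(i), $\lambda$ preserves order and is injective on chains. Let
$\alpha\in\OO(P)$. Each $x\in P_0$ lies between a minimal element $a$ and a
maximal element $z$, and $x\alpha$ belongs to the chain $[a\alpha,z\alpha]$.
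Hence $x\alpha$ is determined by $a\alpha$, $z\alpha$ and $x\alpha\lambda$. It
follows that $\alpha$ is determined by its restriction to $P\setminus P_0$
together with the restriction of $\alpha\lambda$ to $P_0$.
\end{proof}

From now on $n$ is sufficiently large, and $k$ is an integer with
\begin{equation}\tag{3.2}
2\le k\le\frac{\log n}{24\log\log n}.
\end{equation}
All estimates are uniform in $k$. Put
\[
\epsilon=(\log n)^{-2},\qquad D=\lfloor(\log n)^6\rfloor,\qquad
m=\lfloor(n-4n^{3/4})/k\rfloor,
\]
and note that $D^k\le n^{1/4}$. We shall take $k$ levels of size $m$ and join
adjacent levels by random Cayley graphs. The expansion of such graphs, expressed
in part (ii) below, goes back to Alon and Roichman \cite{AR}.

\begin{stmt}{Lemma}{3.3}
There are elements $s_{ij}\in\Z_m$, for $1\le i\le k-1$ and $1\le j\le D$, with
the following properties.
\begin{enumerate}
\item[(i)] The $D^{k-1}$ sums $s_{1,j_1}+\dots+s_{k-1,j_{k-1}}$ are distinct.
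\item[(ii)] For each $i$, and all $A,B\subseteq\Z_m$ with $|A|,|B|>\epsilon m$,
there are $x\in A$ and $j$ such that $x+s_{ij}\in B$.
\end{enumerate}
\end{stmt}

\begin{proof}
Choose the $s_{ij}$ independently and uniformly. The sums belonging to two
different sequences of indices agree with probability $1/m$. Hence (i) fails
with probability at most $n^{1/2}/m=o(1)$.

Let $\chi$ be a non-trivial character of $\Z_m$. Result~1.4, applied to real and
imaginary parts with $\delta=\epsilon/2$, shows that
$|\sum_j\chi(s_{ij})|>\epsilon D$ with probability at most
$4\exp(-\epsilon^2D/8)$. There are fewer than $n$ pairs $(i,\chi)$, and
$\epsilon^2D\sim(\log n)^2$. We can therefore fix the $s_{ij}$ so that (i) holds
and all these character sums have modulus at most $\epsilon D$.

Write $\widehat A(\chi)=\sum_{x\in A}\chi(x)$, so that
$\sum_\chi|\widehat A(\chi)|^2=m|A|$, the sum being over all characters. The
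number of pairs $(x,j)$ with $x\in A$ and $x+s_{ij}\in B$ is
\[
\frac1m\sum_\chi\widehat A(\chi)\,\overline{\widehat B(\chi)}\sum_j\chi(s_{ij})
\ \ge\ \frac{D|A||B|}{m}-\epsilon D\sqrt{|A||B|},
\]
where we have separated the trivial character and applied the Cauchy--Schwarz
inequality to the rest. The right side is positive when $|A|,|B|>\epsilon m$.
\end{proof}

Let $V_i=\{i\}\times\Z_m$, and give $P_0=V_1\cup\dots\cup V_k$ the order
generated by the covering relations
\[
(i,x)<(i+1,x+s_{ij}).
\]
By Lemma~3.3(i), at most one saturated chain joins a given member of $V_1$ to a
given member of $V_k$. Each member of $V_1$ lies below at most $n^{1/4}$ members
of $V_k$, and dually. We next attach a small number of minimal and maximal
elements without losing this uniqueness.

A member of $V_1$ shares an upper bound in $V_k$ with at most $n^{1/2}$ members
of $V_1$, itself included. By greedy colouring, $V_1$ can be split into at most
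$n^{1/2}$ classes, within which no two elements share such an upper bound. Cut
each class into as few blocks as possible of size at most
$\lceil n^{1/4}\rceil$. This gives at most $n^{1/2}+n^{3/4}\le2n^{3/4}$ blocks.
Beneath each block place a new minimal element.

A member of $V_k$ lies above at most $n^{1/4}$ of the new elements, and each new
element lies below at most $2n^{1/2}$ members of $V_k$. Colouring greedily once
more, we split $V_k$ into at most $2n^{3/4}$ classes, within which no two
elements lie above the same new minimal element. Above each class place a new
maximal element.

We have so far used at most $km+4n^{3/4}\le n$ elements. Add isolated points to
bring the total to $n$, and call the resulting ordered set $P(n,k)$. It has
height $k+2$, and its elements that are neither maximal nor minimal form the
ordered set $P_0$.

\begin{stmt}{Lemma}{3.4}
Every interval of $P(n,k)$ is a chain.
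\end{stmt}

\begin{proof}
An interval with more than one element is contained in some $[a,z]$, where $a$
is a new minimal element and $z$ is a new maximal element. It is enough to show
that any two saturated chains from $a$ to $z$ coincide. Their members in $V_k$
belong to the class of $z$ and lie above $a$, so they are equal, say to $y$.
Their members in $V_1$ belong to the block of $a$ and lie below $y$, so these
are equal too. Lemma~3.3(i) now shows that the chains are the same.
\end{proof}

We are left with counting the mappings of $P_0$ into a chain, and it is here
that ballots enter. The underlying principle is that a constrained mapping on an
expander confines almost all of each side to a fixed set of values; compare
Peled, Samotij and Yehudayoff \cite{PSY}.

\begin{stmt}{Lemma}{3.5}
The number of order-preserving mappings $P_0\to X_{k+2}$ is at most
$(3\cdot2^{k-1})^m\,e^{O(n/\log n)}$.
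\end{stmt}

\begin{proof}
Let $\alpha$ be such a mapping. Put $t_0=1$ and $t_k=k+2$. For $1\le i\le k-1$,
let $t_i$ be the greatest $t$ such that more than $\epsilon m$ members of $V_i$
have image at least $t$. At most $\epsilon m$ members of $V_i$ then have image
greater than $t_i$. By Lemma~3.3(ii), and since $\alpha$ preserves order, at
most $\epsilon m$ members of $V_{i+1}$ have image less than $t_i$.

Call $x\in V_i$ \emph{exceptional} if $x\alpha\notin[t_{i-1},t_i]$. We have
shown that each of $V_1,\dots,V_k$ has at most $2\epsilon m<m$ exceptional
members. In particular $t_{i-1}\le t_i$ for all $i$. Thus $i\mapsto t_i$ is an
order-preserving mapping $X_{k-1}\to X_{k+2}$, and by Result~1.1 there are at
most $C(2k,k-1)\le4^k$ possible sequences of thresholds.

Fix one such sequence and put $r_i=t_i-t_{i-1}+1$ for $1\le i\le k$. These
positive integers have sum $2k+1$. Their product is greatest when no two of them
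differ by more than one, so that $r_1r_2\cdots r_k\le3\cdot2^{k-1}$.

Give an arbitrary mapping $P_0\to X_{k+2}$ the weight $\epsilon^f$, where $f$ is
its number of exceptional elements with respect to the fixed thresholds. The
total weight is at most
\[
\prod_{i=1}^k\bigl(r_i+\epsilon(k+2)\bigr)^m
\le(3\cdot2^{k-1})^m\,e^{\epsilon(k+2)n}.
\]
Each order-preserving mapping with these thresholds has weight at least
$\epsilon^{2\epsilon n}$. The number we seek is therefore at most
\[
4^k\,(3\cdot2^{k-1})^m
\exp\bigl(\epsilon(k+2)n+2\epsilon n\log(1/\epsilon)\bigr).
\]
Since $\epsilon=(\log n)^{-2}$ and $k\le\log n$, this has the stated form.
\end{proof}

Now $n-|P_0|\le4n^{3/4}+k$, so the factor $n^{\,n-|P_0|}$ in Lemma~3.1 is also
$e^{O(n/\log n)}$. Since $m\le n/k$, Lemmas~3.1, 3.4 and~3.5 combine to give the
following result.

\begin{stmt}{Theorem}{3.6}
For all sufficiently large $n$ and all $k$ satisfying \textup{(3.2)}, the
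ordered set $P(n,k)$ has $n$ elements and height $k+2$, and
\[
|\OO(P(n,k))|\le2^n\,(3/2)^{n/k}\,e^{O(n/\log n)},
\]
where the implied constant is absolute.
\end{stmt}

\begin{note}[Remarks]
For $k=3$ the bound is $(12^{1/3}+o(1))^n$, and
$12^{1/3}=2.289\ldots<1+\sqrt2$. Thus ordered sets of height five can already
have exponentially fewer order-preserving mappings than fences and crowns of the
same size.

The estimate is sharp for these examples, apart from its last factor. To see
this, take the thresholds $1,3,4,\dots,k+2$ along a longest chain, allow no
exceptional elements, and send the new minimal and maximal elements to the two
ends of the chain. This produces at least $(3\cdot2^{k-1})^m$ mappings.
\end{note}

\begin{stmt}{Theorem}{3.7}
For $n\ge3$,
\[
2^n\le\mu(n)\le2^{\,n+O(n\log\log n/\log n)}.
\]
In particular, $\mu(n)^{1/n}\to2$ as $n\to\infty$.
\end{stmt}

\begin{proof}
The lower bound is Theorem~2.10. For the upper bound we may suppose that $n$ is
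large, and we take $k=\lfloor\log n/(24\log\log n)\rfloor$ in Theorem~3.6.
\end{proof}

\begin{note}
Our arguments do not determine the order of magnitude of $\log_2\mu(n)-n$, nor
the least growth rate among ordered sets of a fixed height.
\end{note}

\end{document}
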